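\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\DDD}{\mathscr D}
\newcommand{\BBB}{\mathscr B}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The Landau equation in a domain: a proof by barriers}
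\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrapatoso and Mischler proved that small weighted $L^\infty$ perturbations of the Maxwellian generate global decaying solutions of the Landau equation in a bounded domain, for every Maxwell boundary condition and every potential from Coulomb to hard. We give a short proof of this theorem. An explicit supersolution moves the weighted $L^\infty$ estimate to a compact subset of the open phase space, so that no smoothing estimate is needed at the boundary. The $L^2$ estimate is obtained from the Ne\v cas inequality in space and time. The proof uses no dual problem, no ultracontractivity, no auxiliary elliptic system and no Duhamel expansion. It is constructive, and it removes the logarithm from the polynomial decay rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

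\subsection{The equation and the boundary condition}
Let $\Omega\subset\R^3$ be a bounded connected open set of class $C^{1,1}$. We fix $\delta\in W^{2,\infty}(\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Then $n:=-\nabla\delta$ is a Lipschitz extension of the outward unit normal. We write
\[
\OO:=\Omega\times\R^3,\qquad \Sigma:=\partial\Omega\times\R^3,\qquad \Sigma_\pm:=\{(x,v)\in\Sigma;\ \pm n\cdot v>0\},
\]
and $\gamma F$, $\gamma_\pm F$ for the traces of $F=F(t,x,v)$ on $\Sigma$, $\Sigma_\pm$. The problem is
\begin{equation}\label{eq:Landau}
\partial_tF+v\cdot\nabla_xF=Q(F,F)\ \text{ in }(0,\infty)\times\OO,\qquad \gamma_-F=\RRR\gamma_+F,\qquad F(0)=F_0 .
\end{equation}

Given an exponent $\gamma\in[-3,1]$, set
\[
a(z):=|z|^{\gamma}(|z|^2I-z\otimes z),\qquad b:=\Div a=-2|z|^\gamma z,\qquad c:=\Div b .
\]
Thus $c=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $c$ is $-8\pi$ times the Dirac mass if $\gamma=-3$. With convolutions in $v$, the Landau operator is
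\[
Q(g,f):=\Div_v\{(a*g)\nabla_vf-(b*g)f\}=(a*g):D_v^2f-(c*g)f .
\]

Let $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ and let $\iota:\bar\Omega\to[0,1]$ be Lipschitz. The Maxwell reflection operator is $\RRR:=(1-\iota)\SSS+\iota\DDD$, where
\[
\SSS h(v):=h(v-2(n\cdot v)n),\qquad \DDD h(v):=\sqrt{2\pi}\,\mu(v)\int_{\R^3}h(w)(n\cdot w)_+\,dw .
\]
It preserves positivity, it satisfies $\RRR\mu=\mu$, and it preserves the flux:
\begin{equation}\label{eq:flux}
\int_{\R^3}\RRR h\,(n\cdot v)_-\,dv=\int_{\R^3}h\,(n\cdot v)_+\,dv .
\end{equation}

\subsection{Conservation laws}
Let $\mathcal R_\Omega$ be the space of affine vector fields with skew-symmetric gradient which are tangent to $\partial\Omega$. The conserved moments are those against the elements of
\[
\mathcal I:=\operatorname{span}\{1\}\ \text{ if }\iota\not\equiv0\text{ on }\partial\Omega,\qquad
\mathcal I:=\operatorname{span}\{1,\ |v|^2,\ j(x)\cdot v;\ j\in\mathcal R_\Omega\}\ \text{ otherwise}.
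\]
We fix a basis $(\varphi_i)$ of $\mathcal I$ and denote by $\Pi f$ the vector $(\int_\OO f\varphi_i)_i$.

\subsection{The main result}
Set $\vv:=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_\omega}:=\|\omega f\|_{L^p}$. Fix $k_0>8+\gamma$ and $\omega_0:=\vv^{k_0}$. A weight $\omega$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\omega=\vv^k$ with $k>k_0$, in which case we set $s:=0$;
\item $\omega=e^{\kappa\vv^s}$ with $s\in(0,2)$ and $\kappa>0$, or with $s=2$ and $\kappa\in(0,1/2)$.
\end{itemize}
A \emph{global weak solution} is a function $F\in L^\infty_{\omega_0}((0,\infty)\times\OO)$, with $\nabla_vF$ square integrable on bounded sets, which solves the equation in \eqref{eq:Landau} in the sense of distributions and whose traces (Lemma~\ref{lem:trace}) satisfy the boundary and initial conditions almost everywhere.

\begin{theo}[{\cite[Theorem 1.1]{CM}}]\label{theo:main}
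Let $\gamma\in[-3,1]$ and let $\omega$ be admissible. There are $\eps_0,C,\lambda>0$ with the following property. If $\|F_0-\mu\|_{L^\infty_\omega(\OO)}\le\eps_0$ and $\Pi(F_0-\mu)=0$, then \eqref{eq:Landau} has a global weak solution such that, for all $t\ge0$,
\begin{align}
\|F(t)-\mu\|_{L^\infty_\omega(\OO)}&\le C\,\|F_0-\mu\|_{L^\infty_\omega(\OO)},\label{eq:bound}\\
\|F(t)-\mu\|_{L^\infty_{\omega_\sharp}(\OO)}&\le C\,\Theta(t)\,\|F_0-\mu\|_{L^\infty_\omega(\OO)},\label{eq:decay}
\end{align}
where
\[
\begin{array}{llll}
\textup{(I)}&\text{if }\gamma+s\ge0:&\omega_\sharp=\omega,&\Theta(t)=e^{-\lambda t};\\[2pt]
\textup{(II)}&\text{if }\gamma<0=s:&\omega_\sharp=\omega_0,&\Theta(t)=(1+t)^{-(k-k_0)/|\gamma|};\\[2pt]
\textup{(III)}&\text{if }0<s<-\gamma:&\omega_\sharp=\omega_0,&\Theta(t)=\exp(-\lambda t^{s/|\gamma|}).
\end{array}
\]
Moreover $F\ge0$ if $F_0\ge0$.
\end{theo}

The constants are constructive. The rates are those of \cite{CM}, except that (II) has no logarithmic factor and that (I) is exponential also when $0<s<\gamma$. The statement in \cite{CM} uses the same letter $\eps_0$ for the sizes of the datum and of the solution. Its proof takes a datum of size $\eps_0/C_0$, which amounts to \eqref{eq:bound}, and Remark~\ref{rem:constant} shows that such a factor is necessary. Remark~\ref{rem:energy} gives the weighted energy regularity of the solution.

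Perturbative solutions in the torus go back to Guo \cite{Guo02}; see \cite{CM17} for polynomial weights and \cite{KGH} for an $L^\infty$ theory. In a domain, the scheme which combines $L^2$ decay with an $L^2$ to $L^\infty$ estimate was introduced for the Boltzmann equation in \cite{Guo10}. It was applied to the Landau equation with specular reflection in \cite{GHJO,DGY}. Recently, Ouyang and Wu \cite{OW} have proved existence and uniqueness for in-flow and purely diffuse conditions, with $C^5$ compatible data of Gaussian decay. Their argument also uses a comparison principle. Kim and Weidner \cite{KW} have obtained regularity up to the boundary for linear kinetic Fokker-Planck equations with a constant accommodation coefficient.

The only proof of Theorem~\ref{theo:main} in full generality that we know is the one in \cite{CM}. It rests on ultracontractivity up to the boundary (see also \cite{CMfp,CGMM}), obtained from weighted $L^p$ estimates for a semigroup and its dual. This is combined, through an iterated Duhamel formula, with the hypocoercivity theory of \cite{BCMT}, which needs Korn inequalities and $H^2$ estimates for Poisson and Lam\'e problems. The proof below uses none of these steps.

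\subsection{Strategy of the proof}
We keep two things from \cite{CM}: the linear problem and the final fixed point argument. Let $\pi$ be the orthogonal projector of $L^2(\mu^{-1}dv)$ onto the span of $\mu$, $v_i\mu$, $|v|^2\mu$. For a given $g=g(t,x,v)$, set
\[
\TT:=\partial_t+v\cdot\nabla_x,\qquad \PP_gf:=\TT f-Q(\mu+g,f),\qquad \KK_gf:=Q(f,\mu)-\pi Q(g,f).
\]
The linear problem is
\begin{equation}\label{eq:linear}
\PP_gf=\KK_gf,\qquad \gamma_-f=\RRR\gamma_+f,\qquad f(0)=f_0 .
\end{equation}
When $g=f$, it is \eqref{eq:Landau} for $F=\mu+f$. We estimate its solutions in three steps.

\smallskip\noindent
{\sl (1) A barrier.} The operator $\PP_g$ obeys a maximum principle. We construct a function $\Phi$, of the size expected for $f$, such that $\gamma_-\Phi\ge\RRR\gamma_+\Phi$ and such that $\PP_g\Phi$ dominates the nonlocal term outside a compact subset of the \emph{open} set $\OO$. The main point is the corrector
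\[
\psi=\tau^3\cos(u/\tau^2)+\tau\,u\min(\delta/\tau^7,1),\qquad u:=v\cdot\nabla\delta .
\]
For bounded velocities it has size $\tau$, while $\PP_g\psi\gtrsim1/\tau$ in the layer $\{\delta<\tau^7\}$. Diffusion produces this gain at grazing velocities, and transport produces it at the other ones. On the remaining compact set, the classical interior $L^2$ to $L^\infty$ estimate is enough.

\smallskip\noindent
{\sl (2) Hypocoercivity.} By the Ne\v cas inequality on $(0,1)\times\Omega$, the macroscopic part of a solution is a polynomial in $(t,x)$, up to an error controlled by the dissipation. The boundary condition is then used only in a finite-dimensional space.

\smallskip\noindent
{\sl (3) Decay.} We write $f=f_1+h$, where $f_1$ lies below the barrier and $h$ has Gaussian tails. Steps (1) and (2) give two inequalities between two norms of $h$, which together bound both. The decay rate is built into the barrier.

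\smallskip
Several ideas have earlier sources. The terms of $\Phi$ which are odd in $u$ are pointwise counterparts of the multipliers of \cite{CM}, one of which derives from \cite{LP}. The role of $\Phi$ is that of a Foster-Lyapunov function. Barriers in velocity for the Landau equation appear in \cite{CSS,HST}. Space-time Poincar\'e and divergence inequalities were used for hypocoercivity in \cite{AAMN,CLW,DHHM}. The macroscopic equations and their rigidity are as in \cite{Guo02,Guo10}, and the splitting in (3) is of the type used in \cite{Caf,GMM}.

\subsection{Structure of the paper}
Section~\ref{sec:tools} contains standard tools. Sections~\ref{sec:barrier}, \ref{sec:hypo} and \ref{sec:decay} carry out steps (1), (2) and (3), and Section~\ref{sec:proof} concludes. No result of \cite{CM} or \cite{BCMT} is used. Besides textbook functional analysis and Kolmogorov's explicit kernel, we quote three classical facts: the behavior \eqref{eq:abar} of $a*\mu$, the coercivity \eqref{eq:coercive} of the linearized collision operator, and the Ne\v cas inequality \eqref{eq:Necas}.

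\section{Toolbox}\label{sec:tools}

For $0<T<\infty$ we set $Z:=(0,T)\times\Omega$, $\UU:=Z\times\R^3$, $\Gamma:=(0,T)\times\Sigma$ and $\Gamma_\pm:=(0,T)\times\Sigma_\pm$. We fix a smooth radial $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$, and we write
\[
\chi_R(v):=\chi(v/R),\qquad \hat\mu:=\vv^5\mu .
\]
The function $g$ in \eqref{eq:linear} always lies in the ball
\[
\BBB:=\{g;\ \|g\|_{L^\infty_{\omega_0}((0,\infty)\times\OO)}\le\eps\},
\]
where $\eps\in(0,1)$ will be decreased finitely many times. Constants, including those implied by $\lesssim$, may depend on $\Omega,\iota,\gamma,k_0,\omega$, but never on $g$.

\subsection{Estimates for the collision operator}
Let $\bar a:=a*\mu$ and $|\xi|_{\bar a}^2:=\bar a\xi\cdot\xi$. It is classical (\cite{DL}, \cite[Lemma 3]{Guo02}) that
\begin{equation}\label{eq:abar}
|\xi|_{\bar a}^2\simeq\vv^\gamma(|\xi|^2+|v\wedge\xi|^2),\qquad
\tr\bar a\sim\bar av\cdot v\sim2\vv^{\gamma+2}\ \text{ as }|v|\to\infty .
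\end{equation}
Also, $\vv^{-\gamma}(c*\mu)\to-2(\gamma+3)$ as $|v|\to\infty$.

\begin{lem}\label{lem:coef}
If $|G(v)|\le\omega_0^{-1}$, then
\[
|(a*G)\xi\cdot\xi'|\lesssim|\xi|_{\bar a}|\xi'|_{\bar a},\qquad |b*G|\lesssim\vv^{\gamma+1},\qquad |c*G|\lesssim\vv^\gamma .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
For $\alpha>-3$ and $\ell>3+\alpha_+$, splitting at $|v-w|=\vv/2$ gives
\[
\int_{\R^3}|v-w|^\alpha\langle w\rangle^{-\ell}\,dw\lesssim\vv^\alpha .
\]
This proves the last two bounds, the one on $c*G$ being obvious when $\gamma=-3$. For the first one, we may assume $\xi'=\xi$ because $a\ge0$. The case $|v|\le1$ is clear. For $|v|\ge1$, write $\xi=\xi_0+\sigma v$ with $\xi_0\perp v$. Since $a(z)z=0$,
\[
a(v-w)\xi\cdot\xi\le|v-w|^{\gamma+2}|\xi_0+\sigma w|^2 .
\]
Taking $\ell=k_0-2$, we get $(a*|G|)\xi\cdot\xi\lesssim\vv^{\gamma+2}(|\xi_0|^2+\sigma^2)\simeq|\xi|_{\bar a}^2$.
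\end{proof}

We denote by $\tilde a,\tilde b,\tilde c$ the convolutions of $a,b,c$ with $\mu+g$, and we take $\eps$ so small that $\bar a/2\le\tilde a\le2\bar a$.

For $f,G\in L^\infty_{\omega_0}(\R^3)$ and $\varphi=1,v_i,|v|^2$, the moments which define $\pi Q(G,f)$ are understood as
\begin{equation}\label{eq:moments}
\int Q(G,f)\varphi\,dv:=\int f\,\{(a*G):D^2\varphi+2(b*G)\cdot\nabla\varphi\}\,dv .
\end{equation}
The integrand is $O(\vv^{\gamma+2-k_0})$, hence integrable. Since $b$ is odd and $\tr a(z)+b(z)\cdot z=0$, Fubini's theorem gives
\begin{equation}\label{eq:invariants}
\pi\{Q(G,f)+Q(f,G)\}=0 .
\end{equation}
Lemma~\ref{lem:coef} also gives, at each $(t,x)$,
\begin{equation}\label{eq:K}
|\KK_gf|\lesssim\|f\|_{L^\infty_{\omega_0}(\R^3)}\,\hat\mu .
\end{equation}

The dissipation norm is defined by
\[
|h|_*^2:=\int_{\R^3}\big(|\nabla h|_{\bar a}^2+\vv^{\gamma+2}h^2\big)\mu^{-1}\,dv .
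\]
Since $|v|_{\bar a}^2\lesssim\vv^{\gamma+2}$, we have $|\mu\varphi|_*^2\simeq\int(|\nabla\varphi|_{\bar a}^2+\vv^{\gamma+2}\varphi^2)\mu$. Lemma~\ref{lem:coef} and the divergence form of $Q$ therefore yield
\begin{equation}\label{eq:trilinear}
\Big|\int Q(G,h)\varphi\,dv\Big|\lesssim\|G\|_{L^\infty_{\omega_0}}\,|h|_*\,|\mu\varphi|_* .
\end{equation}
The linearized operator $\CC h:=Q(\mu,h)+Q(h,\mu)$ has the Dirichlet form
\[
-\int\CC(\mu\phi)\varphi\,dv=\frac12\iint a(v-w)(\nabla\phi(v)-\nabla\phi(w))\cdot(\nabla\varphi(v)-\nabla\varphi(w))\,\mu(v)\mu(w)\,dv\,dw .
\]
With $h^\perp:=h-\pi h$, it satisfies
\begin{equation}\label{eq:coercive}
\Big|\int(\CC h)\varphi\,dv\Big|\lesssim|h^\perp|_*\,|\mu\varphi|_*,\qquad -\int(\CC h)h\mu^{-1}\,dv\gtrsim|h^\perp|_*^2 .
\end{equation}
The first bound is the Cauchy-Schwarz inequality. The second is due to Guo \cite{Guo02}, with a constructive constant in \cite[Theorem 1.2]{MS}.

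\subsection{Traces and maximum principle}
Let $\WW_g$ be the space of functions $f$ on $\UU$ such that $f$, $\nabla_vf$ and the distribution $\PP_gf$ belong to $L^2(Z\times B_R)$ for every $R$. A \emph{test function} is a Lipschitz function on $\bar\UU$ with bounded support. The next lemma is well known \cite{Mis,Sil,Zhu}.

\begin{lem}\label{lem:trace}
Every $f\in\WW_g$ belongs to $C([0,T];L^2_{\rm loc}(\OO))$ and has a trace $\gamma f$ on $\Gamma$. The traces $f(t)$ and $\gamma f$ are linear in $f$, and they inherit any inequality between $f$ and a continuous function on $\bar\UU$. For $t_1<t_2$, any test function $\varphi$ and any $\beta\in C^2$ with $\beta,\beta',\beta''$ bounded,
\begin{multline}\label{eq:Green}
\Big[\int_\OO\beta(f)\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Sigma\beta(\gamma f)\varphi\,n\cdot v\\
=\int_{t_1}^{t_2}\!\!\int_\OO\big\{\beta(f)\TT\varphi+\beta'(f)\varphi\,\PP_gf-(\tilde a\nabla_vf-\tilde bf)\cdot\nabla_v(\beta'(f)\varphi)\big\}.
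\end{multline}
If $f$ is bounded, every $\beta\in C^2$ is allowed. For general $f$, the choice $\beta(z)=z$ is allowed on $(0,T)$ when $\varphi$ vanishes near $\{0,T\}\times\Sigma$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Take a finite smooth partition of unity $(\zeta_i)$ on $\bar Z$ and nonnegative mollifiers $\varrho^i_k(t,x)$, supported in cones chosen so that
\[
f_k:=\sum_i\zeta_i\,(\varrho^i_k*_{t,x}f)
\]
involves only values of $f$ in $\UU$. This is possible because $Z$ is Lipschitz. These convolutions commute with $\TT$, and $\sum_i\TT\zeta_i=0$. Hence $f_k\to f$ in $L^2(Z;H^1(B_R))$ and $\TT f_k\to\TT f$ in $L^2(Z;H^{-1}(B_R))$.

The $f_k$ are smooth in $(t,x)$, so we may apply the divergence theorem to $\TT((f_k-f_l)^2\varphi)$. The choice $\varphi=t(T-t)(n\cdot v)\chi_R$ shows that $(f_k)$ is Cauchy in $L^2(\Gamma)$ with weight $t(T-t)(n\cdot v)^2\chi_R$. The choice $\varphi\in C_c^\infty(\OO)$, after averaging over one of the two end times, shows that it is Cauchy in $C([0,T];L^2_{\rm loc}(\OO))$. The limits define the traces. All the claims follow by letting $k\to\infty$ in the divergence theorem for $\TT(\beta(f_k)\varphi)$.
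\end{proof}

We record two cases of \eqref{eq:Green} for bounded $f$. If $D_v^2\varphi$ is bounded, then
\begin{equation}\label{eq:weak}
\Big[\int_\OO f\varphi\Big]_0^T+\int_\Gamma\gamma f\,\varphi\,n\cdot v=\int_\UU f\,(\TT\varphi+\tilde a:D_v^2\varphi+2\tilde b\cdot\nabla_v\varphi)+\int_\UU\varphi\,\PP_gf .
\end{equation}
If $\phi\in C_c^\infty(\R^3)$, the choice $\beta(z)=z^2/2$, $\varphi=\phi(v)^2$ gives
\begin{multline}\label{eq:energy}
\frac12\Big[\int_\OO f^2\phi^2\Big]_0^T+\frac12\int_\Gamma(\gamma f)^2\phi^2\,n\cdot v+\int_\UU\tilde a\nabla_v(f\phi)\cdot\nabla_v(f\phi)\\
=\int_\UU f\phi^2\,\PP_gf+\int_\UU f^2\big(\tilde a\nabla\phi\cdot\nabla\phi+\phi\,\tilde b\cdot\nabla\phi-\tfrac12\tilde c\,\phi^2\big).
\end{multline}

\begin{lem}\label{lem:stability}
Let $g_k\to g$ weakly-$*$ in $\BBB$. Let $f_k\in\WW_{g_k}$ be bounded in $L^\infty_{\omega_0}(\UU)$, with $f_k\to f$ a.e.\ and $\PP_{g_k}f_k\to S$ weakly in each $L^2(Z\times B_R)$. Then $f\in\WW_g$ and $\PP_gf=S$. Moreover $f_k(0)$, $\gamma f_k$ and $\RRR\gamma_+f_k$ converge weakly-$*$ in $L^\infty_{\omega_0}$ to $f(0)$, $\gamma f$ and $\RRR\gamma_+f$.
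\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
By \eqref{eq:energy}, $\nabla_vf_k$ is bounded in each $L^2(Z\times B_R)$. On these sets, $a*g_k$ and $b*g_k$ converge weakly-$*$ and $f_k$ converges in $L^1$. We can thus pass to the limit in \eqref{eq:weak}, which gives the equation and identifies the limits of the traces. The last convergence holds because $|v|\omega_0^{-1}$ is integrable.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $w\in\WW_g$ satisfy $\vv w\in L^1(\UU)$, $w(0)\le0$, and $\PP_gw\le0$ a.e.\ on $\{w>0\}$. Assume either that $\gamma_-w\le0$, or that $w\in L^\infty_{\omega_0}(\UU)$ and $\gamma_-w\le\RRR\gamma_+w$. Then $w\le0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\beta_1\in C^2$ be convex, zero on $\R_-$ and equal to $z-1$ for $z\ge2$. For $\eta>0$, set $\beta(z):=\eta\beta_1(z/\eta)$, so that $0\le z\beta'-\beta\le\eta$. Formula \eqref{eq:Green} holds for this $\beta$ and $\varphi=\chi_R$: apply it to $k\tanh(\beta/k)$ and let $k\to\infty$, using monotone convergence for the traces. After integration by parts in $v$, its right-hand side is the integral of
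\[
\chi_R\big\{\beta'(w)\PP_gw-\beta''(w)\,\tilde a\nabla_vw\cdot\nabla_vw-\tilde c\,(w\beta'(w)-\beta(w))\big\}
+\beta(w)(\tilde a:D^2\chi_R+2\tilde b\cdot\nabla\chi_R).
\]
This is at most $C_R\,\eta\,\chi_R+C\vv|w|\one_{|v|\ge R}$. Letting $\eta\to0$ and then $R\to\infty$, we get
\[
\int_\OO w_+(t)+\int_0^t\!\!\int_{\Sigma_+}(\gamma w)_+|n\cdot v|\le\int_0^t\!\!\int_{\Sigma_-}(\gamma w)_+|n\cdot v| .
\]
In the first case the right-hand side vanishes. In the second case $(\gamma_-w)_+\le\RRR((\gamma_+w)_+)$, so by \eqref{eq:flux} it is at most the outgoing term, which is finite.
\end{proof}

\subsection{The interior estimate}
The next lemma does not involve the boundary. It follows from the interior H\"older estimate of \cite{GIMV}, but it needs only the elementary first half of that theory. We recall the argument, which is De Giorgi's iteration with the gain of integrability of \cite{PP}.

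\begin{lem}\label{lem:interior}
\textup{(1)} Let $T=1$, let $K\subset\OO$ be compact and let $\eta>0$. For all $f\in\WW_g$,
\[
\|f(1)\|_{L^\infty(K)}\le\eta\big(\|f\|_{L^\infty(\UU)}+\|\PP_gf\|_{L^\infty(\UU)}\big)+C_{K,\eta}\|f\|_{L^2(\UU)} .
\]
\textup{(2)} If $g_k\in\BBB$, $f_k\in\WW_{g_k}$, and $f_k$, $\PP_{g_k}f_k$ are bounded in $L^\infty(\UU)$, then a subsequence of $(f_k)$ converges a.e.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
The operator $\TT-\Delta_v$ is inverted by
\[
\mathsf G\star H(t,x,v):=\int\mathsf G(t-t',x-x'-(t-t')v',v-v')\,H(t',x',v')\,dt'dx'dv',
\]
where $\mathsf G=c_0t^{-6}\exp(-3|x-tv/2|^2/t^3-|v|^2/(4t))\one_{t>0}\ge0$. We have $\mathsf G\star\Div_vH=\mathsf G'\star H$ with $\mathsf G':=(t\nabla_x+\nabla_v)\mathsf G$. On bounded time intervals, $\mathsf G$ and $\mathsf G'$ belong to $L^r$ for $1\le r<14/13$. By Young's inequality, both convolutions map $L^2$ to $L^{9/4}$.

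(1) By homogeneity we may assume that the bracket equals $1$, and also that $\eta<1$. Choose cutoffs $0\le\zeta_k\le1$ in $C_c^\infty((0,1]\times\OO)$, with first derivatives $O(2^k)$, such that $\zeta_k=1$ on $\supp\zeta_{k+1}$ and on $[\frac12,1]\times K$. Set
\[
w_k:=(f-\eta+2^{-k}\eta)_+,\qquad U_k:=\|w_k\|_{L^2(\supp\zeta_k)},
\]
and note that $\one_{w_{k+1}>0}\le2^{k+1}w_k/\eta$. Formula \eqref{eq:Green}, with smooth convex approximations of the positive part and of its square, gives
\[
\TT w_{k+1}\le\Div_v(\tilde a\nabla_vw_{k+1})-\tilde b\cdot\nabla_vw_{k+1}+C\one_{w_{k+1}>0}
\]
near $\supp\zeta_0$, together with the Caccioppoli inequality $\|\zeta_k\nabla_vw_{k+1}\|_{L^2}\le C_\eta2^kU_k$. Hence $W:=\zeta_k^2w_{k+1}$ satisfies
\[
(\TT-\Delta_v)W\le H_0+\Div_vH_1,\qquad\|H_0\|_{L^2}+\|H_1\|_{L^2}\le C_\eta4^kU_k .
\]
It follows that $0\le W\le\mathsf G\star H_0+\mathsf G'\star H_1$. By the H\"older and Chebyshev inequalities,
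\[
U_{k+1}\le\|W\|_{L^{9/4}}\,\big|\{w_{k+1}>0\}\cap\supp\zeta_k\big|^{1/18}\le C_\eta8^kU_k^{10/9}.
\]
So there is $c_\eta>0$ such that $\|f\|_{L^2}\le c_\eta$ implies $U_k\to0$, and thus $f\le\eta$ on $[\frac12,1]\times K$. Otherwise $f\le1\le\|f\|_{L^2}/c_\eta$. The same argument applies to $-f$.

(2) Let $\zeta\in C_c^\infty(\UU)$. By \eqref{eq:energy}, we have $\zeta f_k=\mathsf G\star H_{0,k}+\mathsf G'\star H_{1,k}$, with $H_{i,k}$ bounded in $L^2$ and supported in $\supp\zeta$. Both convolutions are compact on $L^2(\supp\zeta)$, since their kernels are $L^1$ limits of continuous compactly supported kernels. A diagonal extraction concludes.
\end{proof}

\section{A barrier for $\PP_g$}\label{sec:barrier}

\subsection{Large velocities}
In the three cases of Theorem~\ref{theo:main}, we define
\[
\begin{array}{llll}
\textup{(I)}&y(v):=1,&\theta(z):=e^{-z},&\omega_\flat:=\omega;\\[2pt]
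\textup{(II)}&y(v):=\vv^{|\gamma|},&\theta(z):=z^{-(k-k_0)/|\gamma|},&\omega_\flat:=\omega_0;\\[2pt]
\textup{(III)}&y(v):=\vv^{|\gamma|},&\theta(z):=\exp(-\tfrac\kappa4z^{s/|\gamma|}),&\omega_\flat:=\omega^{3/4}.
\end{array}
\]
In all cases $\theta(y)/\omega_\flat\simeq1/\omega$ and $\omega_\flat\gtrsim\omega_\sharp\gtrsim\omega_0$. We also need a Gaussian weight $\nu\gtrsim\omega_\flat$. We take $\nu:=e^{\vv^2/3}$ if $s<2$, and $\nu:=\max(\omega_\flat,e^{\vv^2/3})$ if $s=2$.

For $\varpi\in\{\omega_\flat,\nu\}$ and a parameter $\lambda\in(0,1]$, set
\[
m_\varpi(t,v):=\frac{\theta(y(v)+\lambda t)}{\varpi(v)},\qquad\theta_t:=\theta(1+\lambda t).
\]
The parameter $\lambda$ will be fixed at the end of Section~\ref{sec:decay}. \emph{Until then, all constants are independent of $\lambda$.}

Since $\frac13+\frac18<\frac12$, there is $\vartheta\in(0,1)$ such that $m_\varpi(0,\cdot)\gtrsim\mu^\vartheta$. The function $\theta$ is decreasing and log-convex on $[1,\infty)$, so $\theta(y+\lambda t)/\theta(y)\ge\theta_t/\theta(1)$. Therefore
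\begin{equation}\label{eq:m}
\theta_t\,\mu^\vartheta\lesssim m_\varpi\le\theta_t/\varpi,\qquad|\partial_t\theta_t|\lesssim\lambda\theta_t .
\end{equation}

\begin{lem}\label{lem:large}
There are $\sigma,C>0$ such that, for $\eps$ and $\lambda$ small enough,
\[
\PP_gm_\varpi\ge\theta_t\,(\sigma\vv^\gamma\mu^\vartheta-C\hat\mu).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Write $m=m_\varpi$, $r=\vv$ and $\nabla\varpi=k_1r^{s_1-2}v\,\varpi$, where $s\le s_1\le2$. Then $\nabla_vm=-\wp\,v\,m$ with
\[
\wp=k_1r^{s_1-2}+k_2\,r^{|\gamma|-2}(r^{|\gamma|}+\lambda t)^{s/|\gamma|-1}.
\]
The second term is absent in case (I), while $k_2=k-k_0$ in case (II) and $k_2=\kappa s/4$ in case (III). Thus
\[
k_1r^{s_1-2}\le\wp\le\wp|_{t=0}\lesssim r^{s_1-2},\qquad|\partial_r\wp|\lesssim\wp/r,\qquad\lim_{r\to\infty}\wp|_{t=0}\le\vartheta<1 .
\]
For any $G$, direct differentiation gives
\[
-\frac{Q(G,m)}m=\wp\tr(a*G)-\Big(\wp^2-\frac{\partial_r\wp}r\Big)(a*G)v\cdot v+c*G .
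\]
For $G=g$, this is $O(\eps r^{\gamma+s_1})$ by Lemma~\ref{lem:coef}. For $G=\mu$, by \eqref{eq:abar} it equals
\[
2r^\gamma\big\{r^2\wp\,(1-\wp+o(1))-(\gamma+3)+o(1)\big\}\qquad\text{as }r\to\infty,
\]
uniformly in $\lambda t$. If $s_1=0$, then $\wp\to0$ and $r^2\wp\ge k_0>\gamma+3$. If $s_1>0$, then $r^2\wp\ge k_1r^{s_1}\to\infty$. In both cases the expression is $\gtrsim r^{\gamma+s_1}$ for large $r$.

Finally, $|\partial_tm|\lesssim\lambda r^{\gamma+s}m$ in the three cases. For $\eps,\lambda$ small, we thus have $\PP_gm\gtrsim r^\gamma m$ outside a fixed ball, and $|\PP_gm|\lesssim m$ inside it. We conclude with \eqref{eq:m}.
\end{proof}

From now on, $\eps$ and $\lambda$ are small enough for Lemma~\ref{lem:large} to hold for both weights.

\subsection{The boundary}
The next proposition is the core of the proof. It is essential that $C_1$ does not depend on $N$, and that $K$ does not meet the boundary.

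\begin{prop}\label{prop:barrier}
Let $\varpi\in\{\omega_\flat,\nu\}$. There is $C_1>0$ with the following property. For every $N\ge0$, there are a constant $M$ and a compact set $K\subset\OO$, both independent of $\lambda$, and a locally Lipschitz function $\Phi$ on $[0,\infty)\times\bar\OO$, with $D_v^2\Phi$ locally bounded, such that for all $g\in\BBB$
\begin{equation}\label{eq:barrier}
\tfrac12m_\varpi\le\Phi\le C_1m_\varpi,\qquad\gamma_-\Phi\ge\RRR\gamma_+\Phi,\qquad\PP_g\Phi\ge N\theta_t\hat\mu-M\one_K\Phi .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Write $m=m_\varpi$ and $u:=v\cdot\nabla\delta=-n\cdot v$. We define
\[
\Phi:=\Phi_0+\theta_t\chi_R\psi,\qquad\Phi_0:=m+L\theta_t\,\mu\,(1+\tanh u),
\]
\[
\psi:=\tau^3\cos(u/\tau^2)+\tau\,u\min(\delta/\tau^7,1),\qquad K:=\{\delta\ge\tau^7,\ |v|\le2R\}.
\]
We choose first $L$ large, independently of $N$, then $R$ large, and last $\tau$ small.

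\smallskip\noindent
{\sl Step 1: Size.} We have $|\chi_R\psi|\le C_R\tau$. By \eqref{eq:m}, $|\theta_t\chi_R\psi|\le m/2$ for $\tau$ small, and $\theta_t\mu\lesssim m$. This gives the first property, with $C_1$ depending on $L$ but not on $R$ or $\tau$.

\smallskip\noindent
{\sl Step 2: Reflection.} On $\Sigma$ we have $\delta=0$, so $\Phi-L\theta_t\mu\tanh u$ is invariant under specular reflection. Since $u>0$ on $\Sigma_-$, we get
\[
\gamma_-\Phi\ge\SSS\gamma_+\Phi,\qquad\gamma_-\Phi\ge L\theta_t\mu .
\]
On $\Sigma_+$ we have $\Phi\le\theta_t\{2/\varpi+L\mu(1-\tanh|u|)\}$. Hence
\[
\DDD\gamma_+\Phi\le\theta_t\mu\,(C+L-c_1L),\qquad c_1:=\sqrt{2\pi}\int_{\R^3}\mu\,(v_1)_+\tanh v_1\,dv>0 .
\]
With $L:=C/c_1$, we obtain $\gamma_-\Phi\ge\DDD\gamma_+\Phi$. The second property follows, whatever $\iota$ is.

\smallskip\noindent
{\sl Step 3: Large velocities.} Since $|v\cdot\nabla_xu|\lesssim\vv^2$ and $|\tilde a|\lesssim\vv^3$, we have $|\PP_g(\Phi_0-m)|\lesssim\theta_t\hat\mu$. By Lemma~\ref{lem:large}, and because $\vartheta<1$, we can choose $R=R(N)$ such that
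\begin{equation}\label{eq:Phi0}
\PP_g\Phi_0\ge\theta_t\{(N+1)\hat\mu-C_N\one_{B_R}\}.
\end{equation}
This proves the third property for $|v|>2R$, where $\Phi=\Phi_0$.

\smallskip\noindent
{\sl Step 4: The layer.} Suppose $\delta<\tau^7$ and $|v|\le2R$. For $\tau$ small we have there
\[
|n|=1,\qquad\psi=\tau^3\cos(u/\tau^2)+\tau^{-6}u\delta,\qquad|\psi|+|\partial_u\psi|\le C_R\tau .
\]
So all the terms of $\PP_g(\theta_t\chi_R\psi)$ are bounded by $C_R\tau\theta_t$, except the one where $v\cdot\nabla_x$ falls on the factor $\delta$ and the one which contains $\partial_u^2\psi$. That is,
\[
\PP_g(\theta_t\chi_R\psi)\ge\theta_t(\chi_RJ-C_R\tau),\qquad J:=\frac{u^2}{\tau^6}+\frac{\tilde an\cdot n}\tau\cos\frac u{\tau^2}.
\]
If $|u|\le\tau^2$, the cosine exceeds $1/2$. If $|u|>\tau^2$, then $J\ge\tau^{-2}-C_R\tau^{-1}$. In both cases $J\ge c_R/\tau$ for $\tau$ small, with $c_R>0$. We fix $\tau$ such that, in addition, $c_R/\tau\ge C_N$ and $C_R\tau\le\inf_{B_{2R}}\hat\mu$. Adding \eqref{eq:Phi0}, we get $\PP_g\Phi\ge N\theta_t\hat\mu$ in the layer.

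Only the set $K$ remains. There $\PP_g\Phi\ge-C\theta_t$ and $\theta_t\le C\Phi$, with $C$ depending on $N$, so it suffices to take $M$ large.
\end{proof}

\subsection{Well-posedness of the linear problem}
Let $\mathcal Y_\varpi$ be the space of functions $f$ on $\UU$ such that $f/m_\varpi$ is bounded. Since $T<\infty$, we have $\mathcal Y_\nu\subset\mathcal Y_{\omega_\flat}=L^\infty_\omega(\UU)$.

\begin{prop}\label{prop:wp}
Let $\mathcal A$ be either $\KK_g$ or the multiplication by a bounded function. If $S\in\mathcal Y_\varpi$ and $f_0/m_\varpi(0,\cdot)$ is bounded, there is a unique $f\in\WW_g\cap\mathcal Y_\varpi$ such that
\[
\PP_gf=\mathcal Af+S,\qquad\gamma_-f=\RRR\gamma_+f,\qquad f(0)=f_0 .
\]
In the case of problem \eqref{eq:linear}, we have $\Pi f(t)=\Pi f_0$ for all $t$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
{\sl Step 1: Prescribed inflow.} Let $q:=q_0\vv^6$, with $q_0$ so large that $q\ge|\tilde c|$. Given $H$, $\mathfrak f$, $f_0$ in $L^\infty_{\omega_0}$, we solve
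\[
(\PP_g+q)f=qH,\qquad\gamma_-f=\mathfrak f,\qquad f(0)=f_0,
\]
by the method of \cite{Deg}. Consider the Hilbert space with norm $\|f\|_V^2:=\int_\UU(\tilde a\nabla_vf\cdot\nabla_vf+qf^2)$, and test functions $\varphi$ vanishing on $\Gamma_+$ and at $t=T$. The form
\[
\mathscr E(f,\varphi):=\int_\UU\big\{-f\TT\varphi+(\tilde a\nabla_vf-\tilde bf)\cdot\nabla_v\varphi+qf\varphi\big\}
\]
is continuous in $f$, and integration by parts gives
\[
2\mathscr E(\varphi,\varphi)\ge\|\varphi\|_V^2+\int_\OO\varphi(0)^2+\int_{\Gamma_-}\varphi^2|n\cdot v| .
\]
Since $k_0>5$, the linear form $\varphi\mapsto\int_\UU qH\varphi+\int_\OO f_0\varphi(0)+\int_{\Gamma_-}\mathfrak f\varphi|n\cdot v|$ is continuous for the norm on the right. By the theorem of Lions \cite[Chapter III, \S1]{Lions}, it equals $\mathscr E(f,\cdot)$ for some $f$ with $\|f\|_V<\infty$. Then $f\in\WW_g$ solves the equation, it has the required traces by the last assertion of Lemma~\ref{lem:trace}, and $\vv f\in L^1(\UU)$.

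\smallskip\noindent
{\sl Step 2: The case $\mathcal A=0$.} Take $\Phi,M$ from Proposition~\ref{prop:barrier} with $N=0$. For $\Lambda>0$, the function $\Psi:=e^{(M+\Lambda)t}\Phi$ satisfies $\PP_g\Psi\ge\Lambda\Psi$. Assume first that $0\le f_0\le\Psi(0)$ and $0\le S\le\Lambda\Psi$. Starting from $f^0:=0$, use Step 1 to solve
\[
(\PP_g+q)f^{k+1}=qf^k+S,\qquad\gamma_-f^{k+1}=\RRR\gamma_+f^k,\qquad f^{k+1}(0)=f_0 .
\]
By induction, the first case of Lemma~\ref{lem:max} gives $0\le f^k\le f^{k+1}\le\Psi$. By Lemma~\ref{lem:stability}, the limit is a solution. For signed data we treat the positive and negative parts separately, and we obtain
\[
|f_0|\le\Psi(0),\quad|S|\le\Lambda\Psi\quad\Longrightarrow\quad|f|\le\Psi .
\]
General data follow by scaling, and uniqueness follows from the second case of Lemma~\ref{lem:max}.

\smallskip\noindent
{\sl Step 3: General $\mathcal A$.} By \eqref{eq:K} and \eqref{eq:m}, $\|\mathcal Af/\Psi\|_{L^\infty}\le C\|f/\Psi\|_{L^\infty}$ with $C$ independent of $\Lambda$. For $\Lambda=2C$, the map which sends $f$ to the solution of Step 2 with source $\mathcal Af+S$ is a contraction for this norm.

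\smallskip\noindent
{\sl Step 4: Conservation.} For $\varphi\in\mathcal I$, use the test function $\varphi\chi_R$ in \eqref{eq:weak}. We have $\TT(\varphi\chi_R)=0$. If $\iota\equiv0$, the boundary term vanishes by specular symmetry. Otherwise $\varphi$ is constant, and the boundary term tends to $0$ as $R\to\infty$ by \eqref{eq:flux}. By dominated convergence, the other terms on the right tend to the moment \eqref{eq:moments} of $\CC f+(I-\pi)Q(g,f)$ against $\varphi$, integrated over $Z$. This moment vanishes by \eqref{eq:invariants}.
\end{proof}

\section{Hypocoercivity estimate}\label{sec:hypo}

In this section $T=1$, and $\|h\|^2:=\int_\OO h^2\mu^{-1}$. The set $Z=(0,1)\times\Omega$ is bounded, connected and Lipschitz, so the Ne\v cas inequality holds on it:
\begin{equation}\label{eq:Necas}
\inf_{\alpha\in\R}\|w-\alpha\|_{H^{-\ell}(Z)}\lesssim\|\nabla_{t,x}w\|_{H^{-\ell-1}(Z)},\qquad w\in H^{-\ell}(Z),\quad\ell=0,1,2 .
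\end{equation}
This is the dual form of Bogovski\u\i's explicit construction: every $\phi\in C_c^\infty(Z)$ with zero mean is the divergence of a field in $C_c^\infty(Z)$ whose $H^{\ell+1}$ norm is $\lesssim\|\phi\|_{H^\ell}$. See \cite{BS} or \cite[Section III.3]{Galdi}.

\begin{prop}\label{prop:hypo}
For $\eps$ small enough, the following holds. Let $h\in\WW_g\cap L^\infty_\nu(\UU)$ and $\varsigma\ge0$ satisfy
\[
\PP_gh=\KK_gh+S,\qquad\gamma_-h=\RRR\gamma_+h,\qquad|S|\le\varsigma\hat\mu,\qquad\sup_t|\Pi h(t)|\le\varsigma .
\]
For every $\eta>0$ there are $\Lambda_\eta,C_\eta>0$, independent of $g,h,S,\varsigma$, such that
\begin{equation}\label{eq:hypo}
(1+\Lambda_\eta)\|h(1)\|^2\le\Lambda_\eta\|h(0)\|^2+\eta\,\|h\|^2_{L^\infty_\nu(\UU)}+C_\eta\varsigma^2 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:hypo}]
Both $h$ and $\gamma h$ are $O(e^{-|v|^2/3})$. Identity \eqref{eq:energy} with $\phi=\chi_R\mu^{-1/2}$ therefore gives $\int_Z|h|_*^2<\infty$. These two facts allow us to remove the cutoff $\chi_R$ from all the test functions below.

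Set $h^\partial:=\gamma h-\DDD\gamma_+h$ on the whole of $\Gamma$. The boundary condition reads
\begin{equation}\label{eq:hbord}
h^\partial=(1-\iota)\SSS h^\partial\ \text{ on }\Gamma_-,\qquad\text{and moreover}\qquad\int h^\partial(n\cdot v)_+\,dv=0 .
\end{equation}
We define
\[
\mathsf H^2:=\int_Z|h|_*^2,\qquad\mathsf D^2:=\int_Z|h^\perp|_*^2+\int_{\Gamma_+}\iota\,(h^\partial)^2\mu^{-1}\,n\cdot v,\qquad\mathsf E:=\mathsf D+\eps\mathsf H+\varsigma .
\]

\smallskip\noindent
{\sl Step 1: Two uses of Green's formula.} The equation is $\TT h=\CC h+\mathcal N$, where $\mathcal N:=(I-\pi)Q(g,h)+S$. By \eqref{eq:trilinear},
\[
\Big|\int\mathcal N\varphi\,dv\Big|\lesssim(\eps|h|_*+\varsigma)\,|\mu\varphi|_* .
\]
Expanding the square and using \eqref{eq:hbord}, we find the Darroz\`es-Guiraud identity
\[
\int_\Sigma(\gamma h)^2\mu^{-1}\,n\cdot v=\int_{\Sigma_+}\iota(2-\iota)(h^\partial)^2\mu^{-1}\,n\cdot v .
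\]
Apply \eqref{eq:Green} with $\beta(z)=z^2$ and $\varphi=\mu^{-1}$. By \eqref{eq:coercive}, there is $c_2>0$ such that, for all $t\in[0,1]$,
\begin{equation}\label{eq:L2}
\begin{aligned}
\|h(1)\|^2+c_2\mathsf D^2&\le\|h(0)\|^2+C(\eps\mathsf H+\varsigma)\mathsf H,\\
\|h(1)\|^2&\le\|h(t)\|^2+C(\eps\mathsf H+\varsigma)\mathsf H .
\end{aligned}
\end{equation}

Next, let $\varphi$ be a polynomial of degree at most $3$ in $v$, whose coefficients are Lipschitz on $\bar Z$ and vanish at $t=0,1$. Let $\|\varphi\|_{H^1}$ be the $H^1(Z)$ norm of these coefficients. Formula \eqref{eq:Green} with $\beta(z)=z$ and \eqref{eq:coercive} give
\begin{equation}\label{eq:test}
\Big|\int_\Gamma\gamma h\,\varphi\,n\cdot v-\int_\UU\pi h\,\TT\varphi\Big|\lesssim\mathsf E\,\|\varphi\|_{H^1}.
\end{equation}

\smallskip\noindent
{\sl Step 2: Reduction to a polynomial.} Write $\pi h=(\rho+j\cdot v+e|v|^2)\mu$, and let $\nabla^s$ be the symmetric gradient in $x$. Then
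\begin{equation}\label{eq:macro}
\TT(\pi h/\mu)=\partial_t\rho+(\partial_tj+\nabla_x\rho)\cdot v+(\nabla^sj+\partial_te\,I):v\otimes v+\nabla_xe\cdot v|v|^2 .
\end{equation}
In \eqref{eq:test}, take $\varphi=\phi(t,x)\xi(v)$, where $\phi\in C_c^\infty(Z)$ and $\xi$ runs over the basis of cubic polynomials which is dual to the monomials in $L^2(\mu\,dv)$. We find that
\[
\partial_t\rho,\qquad\partial_tj+\nabla_x\rho,\qquad\nabla^sj+\partial_te\,I,\qquad\nabla_xe
\]
are $O(\mathsf E)$ in $H^{-1}(Z)$. Differentiating once, we see that $\partial_t^2j$ and $\nabla_x\nabla^sj$ are $O(\mathsf E)$ in $H^{-2}(Z)$. So is $\nabla_x^2j$, because
\[
\partial_k\partial_lj_i=\partial_k(\nabla^sj)_{il}+\partial_l(\nabla^sj)_{ik}-\partial_i(\nabla^sj)_{kl}.
\]
A derivative of order three contains either two derivatives in $t$ or two in $x$. Hence $\nabla_{t,x}^3j$ is $O(\mathsf E)$ in $H^{-3}(Z)$. The same holds for $\rho$ and $e$, since each of their first derivatives is, up to $O(\mathsf E)$ in $H^{-1}(Z)$, either zero or a first derivative of a component of $-j$.

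Let $\mathscr P$ be the finite-dimensional space of functions $p=\bar\rho+\bar\jmath\cdot v+\bar e|v|^2$ whose coefficients are polynomials of degree at most $2$ in $(t,x)$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\UU,\mu\,dt\,dx\,dv)$. Apply \eqref{eq:Necas} successively to the second derivatives, to the first derivatives and to the functions $\rho,j,e$, each time subtracting the polynomial just found. This gives $p\in\mathscr P$ such that
\begin{equation}\label{eq:poly}
\|\pi h/\mu-p\|_\mu\lesssim\mathsf E .
\end{equation}

\smallskip\noindent
{\sl Step 3: Estimate of the polynomial.} By \eqref{eq:poly}, the coefficients of $\TT p$ are $O(\mathsf E)$ in $H^{-1}(Z)$. They lie in a finite-dimensional space, so $\|\TT p\|_\mu\lesssim\mathsf E$. Replacing $\pi h$ by $p\mu$ in \eqref{eq:test} and integrating by parts, we get
\begin{equation}\label{eq:testbord}
\Big|\int_\Gamma(\gamma h-p\mu)\,\varphi\,n\cdot v\Big|\lesssim\mathsf E\,\|\varphi\|_{H^1}.
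\end{equation}
We choose
\[
\varphi:=t(1-t)\{\bar\jmath\cdot n+\iota\,(n\cdot v)\,p^\circ\},\qquad p^\circ:=\bar\jmath\cdot v+\bar e\,(|v|^2-5).
\]
Then $\|\varphi\|_{H^1}\lesssim\|p\|_\mu$, and $\int p^\circ(n\cdot v)^2\mu\,dv=0$. In $\int_\Gamma\gamma h\,\varphi\,n\cdot v$, the first term of $\varphi$ contributes nothing, by \eqref{eq:flux}. In the second term we may replace $\gamma h$ by $h^\partial$, because their difference is a multiple of $\mu$. By \eqref{eq:hbord}, the integral is thus $O(\mathsf D\|p\|_\mu)$. On the other hand,
\[
\int_\Gamma p\mu\,\varphi\,n\cdot v=\int_0^1\!\!\int_{\partial\Omega}t(1-t)\Big\{(\bar\jmath\cdot n)^2+\iota\int(p^\circ)^2(n\cdot v)^2\mu\,dv\Big\}=:\mathcal B(p).
\]
Using \eqref{eq:testbord}, \eqref{eq:poly} and the bound on $\Pi h$, we obtain
\begin{equation}\label{eq:form}
\|\TT p\|_\mu^2+\mathcal B(p)+\int_0^1|\Pi(p\mu)|^2\,dt\lesssim\mathsf E^2+\mathsf E\,\|p\|_\mu .
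\end{equation}

We claim that the left-hand side is a positive definite quadratic form on $\mathscr P$. Suppose that it vanishes at $p$. Then $\bar\jmath\cdot n=0$ on $\partial\Omega$, and the four coefficients in \eqref{eq:macro} vanish for $(\bar\rho,\bar\jmath,\bar e)$. In particular $\bar e=\bar e(t)$ and $\Div\bar\jmath=-3\bar e'$. Integrating over $\Omega$ gives $\bar e'=0$. Hence $\nabla^s\bar\jmath=0$, that is, $\bar\jmath(t)\in\mathcal R_\Omega$. The field $\partial_t\bar\jmath=-\nabla_x\bar\rho$ is then a gradient which is divergence free and tangent to $\partial\Omega$, so it vanishes. Thus $\bar\rho$ and $\bar e$ are constants and $\bar\jmath$ does not depend on $t$.

If $\iota\equiv0$, this says that $p\in\mathcal I$. Otherwise, $\mathcal B(p)=0$ forces $\bar e=0$ and $\bar\jmath=0$ on an open piece of $\partial\Omega$. A nonzero rigid field vanishes at most on a line, so $\bar\jmath=0$ and again $p\in\mathcal I$. Now $\Pi(p\mu)=0$ gives $\int_\OO p^2\mu=0$, which proves the claim.

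Therefore \eqref{eq:form} yields $\|p\|_\mu\lesssim\mathsf E$. The constant is determined by the least eigenvalue of an explicit matrix.

\smallskip\noindent
{\sl Step 4: Conclusion.} By Step 3 and \eqref{eq:poly}, $\mathsf H\lesssim\mathsf D+\|\pi h/\mu\|_\mu\lesssim\mathsf E$. For $\eps$ small, this gives $\mathsf H\lesssim\mathsf D+\varsigma$. Decreasing $\eps$ again, we deduce from the first line of \eqref{eq:L2} that
\[
\mathsf H^2\le C_2\big(\|h(0)\|^2-\|h(1)\|^2\big)+C\varsigma^2 .
\]
Since $\nu^{-2}\mu^{-1}$ is integrable, splitting the velocities at a large radius gives
\[
\int_0^1\|h(t)\|^2\,dt\le C_\eta\mathsf H^2+\eta\,\|h\|^2_{L^\infty_\nu(\UU)} .
\]
We integrate the second line of \eqref{eq:L2} over $t\in(0,1)$ and insert these two bounds. This gives \eqref{eq:hypo}.
\end{proof}

\section{Decay estimate for the linear problem}\label{sec:decay}

The radius $\eps$ of $\BBB$ is now fixed.

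\begin{theo}\label{theo:linear}
There are $\lambda,C_0>0$ such that, for all $g\in\BBB$ and all $f_0\in L^\infty_\omega(\OO)$ with $\Pi f_0=0$, the solution of \eqref{eq:linear} satisfies
\[
|f|\le C_0\,\|f_0\|_{L^\infty_\omega}\min\Big(\frac1\omega,\ \frac{\theta_t}{\omega_\sharp}\Big)\qquad\text{on }(0,\infty)\times\OO .
\]
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:linear}]
We assume $\|f_0\|_{L^\infty_\omega}=1$ and fix $T<\infty$. No constant below depends on $T$. It suffices to prove that $|f|\lesssim m_{\omega_\flat}$.

\smallskip\noindent
{\sl Step 1: Splitting.} Take $\Phi,M,K$ from Proposition~\ref{prop:barrier} with $\varpi=\omega_\flat$ and $N=0$. Let $f_1\in\mathcal Y_{\omega_\flat}$ solve
\[
\PP_gf_1=-M\one_Kf_1,\qquad\gamma_-f_1=\RRR\gamma_+f_1,\qquad f_1(0)=f_0 .
\]
Choose $C$ such that $|f_0|\le C\Phi(0)$. The functions $w=\pm f_1-C\Phi$ satisfy $\PP_gw\le-M\one_Kw$, so Lemma~\ref{lem:max} gives
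\[
|f_1|\lesssim m_{\omega_\flat}\lesssim\theta_t/\omega_0 .
\]
By \eqref{eq:K}, the source $S:=\KK_gf_1+M\one_Kf_1$ satisfies $|S|\lesssim\theta_t\hat\mu$. Let $h\in\mathcal Y_\nu$ solve
\[
\PP_gh=\KK_gh+S,\qquad\gamma_-h=\RRR\gamma_+h,\qquad h(0)=0 .
\]
By uniqueness $f=f_1+h$. By conservation, and since $k_0>5$, we have $|\Pi h(t)|=|\Pi f_1(t)|\lesssim\theta_t$. The quantities
\[
X:=\|h/m_\nu\|_{L^\infty(\UU)},\qquad Y:=\sup_{0\le t\le T}\|h(t)\|/\theta_t
\]
are finite. Since $m_\nu\lesssim m_{\omega_\flat}$, it remains to show that $X\lesssim1$.

For $t<0$ we set $h=S=g=0$ and $\theta_t:=\theta_0$. The equation for $h$ still holds, because $h(0)=0$. By \eqref{eq:m},
\begin{equation}\label{eq:slow}
\|h(t)\|_{L^\infty_\nu}\le X\theta_t,\qquad\theta_{t-1}\le e^{C\lambda}\theta_t\qquad(t\le T).
\end{equation}

\smallskip\noindent
{\sl Step 2: $Y$ controls $X$.} By \eqref{eq:K}, $|\PP_gh|\le C_3(1+X)\theta_t\hat\mu$. We now take $\Phi$ and $K$ from Proposition~\ref{prop:barrier} with $\varpi=\nu$ and $N:=2C_1C_3$, and we set
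\[
\alpha:=\frac{1+X}{2C_1}+\|h/\Phi\|_{L^\infty((0,T)\times K)} .
\]
The functions $w=\pm h-\alpha\Phi$ satisfy $w\le0$ on $(0,T)\times K$ and $\PP_gw\le0$ elsewhere. By Lemma~\ref{lem:max}, $|h|\le\alpha\Phi\le C_1\alpha\,m_\nu$. Since $\Phi\gtrsim\theta_t$ on $K$, this gives
\[
X\le\frac{1+X}2+C\sup_{0\le t\le T}\frac{\|h(t)\|_{L^\infty(K)}}{\theta_t}.
\]
By Lemma~\ref{lem:interior}(1) on $(t-1,t)$ and \eqref{eq:slow}, the supremum is at most $C\eta(1+X)+C_\eta Y$. Taking $\eta$ small, we obtain
\begin{equation}\label{eq:XY}
X\le C_4(1+Y).
\end{equation}

\smallskip\noindent
{\sl Step 3: Bound on $Y$.} Apply Proposition~\ref{prop:hypo} on $(t-1,t)$ with $\varsigma=C\theta_{t-1}$. Divide by $\theta_t^2$, use \eqref{eq:slow} and take the supremum over $t\in[0,T]$. For every $\eta>0$, we get
\[
(1+\Lambda_\eta)Y^2\le e^{C\lambda}\big(\Lambda_\eta Y^2+\eta X^2+C_\eta\big).
\]
Take $\eta:=1/(8C_4^2)$, so that $\eta X^2\le(1+Y^2)/4$ by \eqref{eq:XY}. No constant so far depends on $\lambda$. We may therefore fix $\lambda$ so small that $e^{C\lambda}(\Lambda_\eta+\frac14)\le\Lambda_\eta+\frac12$. Then $Y\lesssim1$, and $X\lesssim1$ by \eqref{eq:XY}.
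\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $f_0:=F_0-\mu$. For $g\in\BBB$, let $\mathcal S(g)$ be the global solution of \eqref{eq:linear} given by Proposition~\ref{prop:wp}. If $\eps_0$ is small enough, Theorem~\ref{theo:linear} shows that $\mathcal S$ maps $\BBB$ into itself. The set $\BBB$ is convex, and it is compact and metrizable for the weak-$*$ topology.

We check that $\mathcal S$ is continuous. Let $g_k\to g$ weakly-$*$ and $f_k:=\mathcal S(g_k)$. The sequence $(f_k)$ is bounded in $L^\infty_\omega$, and $\PP_{g_k}f_k=\KK_{g_k}f_k$ is bounded in $L^\infty$ by \eqref{eq:K}. By Lemma~\ref{lem:interior}(2), every subsequence has a further subsequence which converges a.e.\ to some $f\in L^\infty_\omega$. Along it, $\vv^{\gamma+2}f_k$ converges in $L^1(\UU)$ for every $T$. The moments \eqref{eq:moments} of $Q(g_k,f_k)$ thus converge weakly to those of $Q(g,f)$, and so $\KK_{g_k}f_k\to\KK_gf$ weakly. By Lemma~\ref{lem:stability}, $f$ solves \eqref{eq:linear}. By uniqueness, $f=\mathcal S(g)$.

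The Schauder-Tychonoff theorem provides $f\in\BBB$ with $f=\mathcal S(f)$. Since $\pi Q(f,f)=0$ by \eqref{eq:invariants} and $Q(\mu,\mu)=0$, the function $F:=\mu+f$ satisfies $\PP_fF=0$. It is therefore a global weak solution of \eqref{eq:Landau}. Estimates \eqref{eq:bound} and \eqref{eq:decay} are those of Theorem~\ref{theo:linear}, after renaming $\lambda$. If $F_0\ge0$, Lemma~\ref{lem:max} applied to $-F$ gives $F\ge0$.
\end{proof}

\begin{rem}\label{rem:energy}
Let $\omega':=\vv^{k'}$ with $k'<k-2$ if $\omega=\vv^k$, and $\omega':=e^{\kappa'\vv^s}$ with $\kappa'<\kappa$ otherwise. Identity \eqref{eq:energy} with $\phi=\chi_R\omega'$, the bound \eqref{eq:bound} and dominated convergence give, for all $T$,
\[
f\in C([0,T];L^2_{\omega'}(\OO)),\qquad\int_\UU\big\{|\nabla_v(\omega'f)|_{\bar a}^2+\vv^{\gamma+s}(\omega'f)^2\big\}<\infty .
\]
This is the energy space of \cite{CM} for the weight $\omega'$. Some loss of weight is unavoidable, because $L^\infty_\omega\not\subset L^2_\omega$.
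\end{rem}

\begin{rem}\label{rem:constant}
One cannot have the same bound $\eps_0$ for the datum and for the solution. Take $\iota\equiv1$ and $f_0=\eps_0\zeta(x)/\omega$, where $\zeta$ has zero mean, $|\zeta|\le1$, and $\zeta=1$ near $\partial\Omega$. Suppose that $w:=\eps_0/\omega-f\ge0$. Use \eqref{eq:weak} with $\varphi=(1-\delta/\ell)_+(n\cdot v)_+^3\chi_R$ and $\ell$ small. Since $w(0)=0$ on $\supp\varphi$, we obtain
\[
\limsup_{T\to0}\frac1T\int_{\Gamma_+}\gamma w\,(n\cdot v)^4\chi_R\le C_R\,\ell .
\]
As $\ell$ and $R$ are arbitrary, the averages of $\gamma_+f$ over $(0,T)$ tend to $\eps_0/\omega$ locally in measure. The boundary condition then gives $\DDD(1/\omega)\le1/\omega$. Both sides have the same flux, so they are equal. This is false, because $1/\omega$ is not a multiple of $\mu$.
\end{rem}

\end{document}
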